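\documentclass[a4paper, 10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb}
\usepackage[hmargin=2cm, vmargin=2.5cm]{geometry}
\usepackage{hyperref}

\title{The classification of free quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Compact quantum groups, fusion rules, free wreath products, Q-systems}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
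\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\overline}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\begin{abstract}
We classify up to isomorphism, and up to monoidal equivalence, all compact quantum groups with free fusion semiring. Each of them is, in a unique way, a free product of free orthogonal quantum groups, free unitary quantum groups and twisted free wreath products. The latter are built from a group acting on a finite set, a cohomology class and a family of positive matrices. This strengthens A.~Freslon's classification of the fusion semirings and disproves his two conjectures on the quantum groups realizing them. The classification extends to rigid C*-tensor categories and to fusion operations with multiplicities, with no finiteness assumption.
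\end{abstract}

\maketitle

\section{Introduction}

For many compact quantum groups, the irreducible representations are the words on an alphabet, and tensor products are computed by concatenating, fusing and cancelling letters. Such fusion semirings were called \emph{free} by T.~Banica and R.~Vergnioux \cite{BV}. A.~Freslon determined in \cite[Thm 5.2.12 and Thm 5.4.7]{Fr} which of them occur, and realized each one by a free product of explicit partition quantum groups. This describes free quantum groups up to \emph{$R^{+}$-deformation}, that is, up to having the same fusion rules. He then proposed two conjectures describing the quantum groups themselves \cite[Conj 6.1.7 and Conj 6.1.9]{Fr}.

Three cases are well understood. The $R^{+}$-deformations of $O_{N}^{+}$ and $U_{N}^{+}$ are the quantum groups $O_{F}^{+}$ and $U_{F}^{+}$ by work of T.~Banica \cite{Ba1, Ba2}, and those of $S_{N}^{+}$ are the quantum automorphism groups $\Aut(B, \psi)$ by work of C.~Mrozinski \cite{Mr}. Monoidal equivalences within these families were determined in \cite{BDV, DV}. Free wreath products have since been constructed and studied in increasing generality \cite{LT, Pi, FP, TW, FT}. To our knowledge, however, their $R^{+}$-deformations have not been classified, even for the hyperoctahedral quantum group $H_{N}^{+}$.

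We solve this problem for all free fusion semirings. We also allow the fusion of two letters to be an arbitrary sum of letters, as suggested in \cite[Sec 6.2]{Fr}, which covers the fusion rules of $\mathbb{H}\wr_{\ast}S_{N}^{+}$ for every compact quantum group $\mathbb{H}$ and $N\geqslant 4$. Our results are the following.
\begin{enumerate}
\item A rigid C*-tensor category with such fusion rules is classified by Temperley--Lieb parameters and a $2$-category $\D$ categorifying the fusion of letters (Theorem \ref{thm:categories}).
\item The corresponding compact quantum groups are the free products of quantum groups $O_{F}^{+}$, $U_{F}^{+}$ and $\G(\D, \rho, Q)$, where $\rho$ is a finite module category over $\D$ and $Q$ is a family of positive matrices. The factors and their parameters are unique (Theorem \ref{thm:main}).
\item For free quantum groups in the original sense, factors of the third kind are classified by a group $\Gamma$, a finite $\Gamma$-set $\Omega$, a class $\kappa\in H^{2}(\Gamma, \T^{\Omega}/\T)$ and the matrices $Q$. They have an explicit presentation (Theorem \ref{thm:free} and Proposition \ref{prop:presentation}).
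\end{enumerate}
The image of $\kappa$ in $H^{3}(\Gamma, \T)$ is a monoidal invariant which vanishes for free wreath products. Using it, we show that both conjectures of \cite{Fr} fail, already for a quantum group with the fusion rules and the dimensions of the quantum reflection group $H_{6}^{3+}$.

Our model categories are corners of free products with Temperley--Lieb categories. This idea comes from F.~Lemeux and P.~Tarrago \cite{LT}, who described $\mathbb{H}\wr_{\ast}S_{N}^{+}$ through $\mathbb{H}\ast SU_{q}(2)$ (see also \cite{FP, TW}). The algebra structure on $\one\oplus u$ is the central object of \cite{Mr}, and our description of Temperley--Lieb module categories is that of \cite{DY}. The main new point is that the fusion rules alone force a category to be one of the models.

The paper is organized as follows. Section \ref{sec:prelim} collects the categorical tools. In Section \ref{sec:sets} we prove that the alphabet is determined by the semiring and that the fusion of letters has local units. Tensor categories are classified in Section \ref{sec:categories}. Quantum groups are classified in Section \ref{sec:groups}, which ends with the counterexamples.

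\section{Preliminaries}\label{sec:prelim}

We refer to \cite{NT} for compact quantum groups and rigid C*-tensor categories. Quantum groups are isomorphic if their Hopf $*$-algebras are. We write $d$ for the categorical dimension and $\Tr$ for the categorical trace (or the usual one, on matrices).

\subsection{Fusion sets}

A \emph{generalized fusion set} is a set $S$ with an involution $x\mapsto\co{x}$ and a map $\ast : S\times S\to\N[S]$, written $x\ast y = \sum_{z}N_{xy}^{z}z$. Its elements are called \emph{letters}. Let $R^{+}(S)$ be the free abelian monoid on the words on $S$. We give it the biadditive product with the empty word as unit and such that
\begin{equation}\label{eq:fusion}
wa\ot bw' = wabw' + w(a\ast b)w' + \delta_{a, \co{b}}\; w\ot w'
\end{equation}
for letters $a, b$ and words $w, w'$. The fusion sets of \cite{Fr} are those for which $x\ast y$ is always a letter or zero. A quantum group is \emph{free} if its fusion semiring is $R^{+}(S)$ for such a set.

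\begin{de}
An \emph{$S$-category} is a rigid C*-tensor category whose simple objects $u_{w}$ are labelled by the words on $S$, with $u_{\emptyset} = \one$ and with fusion rules \eqref{eq:fusion}.
\end{de}

\subsection{Bimodules and fiber functors}

By a \emph{$2$-category} we mean a rigid C*-$2$-category with simple units, closed under direct sums and subobjects. We compose $1$-morphisms from left to right, so that $Y\in\D(e, f)$ and $Y'\in\D(f, g)$ give $YY'\in\D(e, g)$. Functors are unitary and equivalences are required to be bijective on objects. An isomorphism between two functors which agree on objects is a unitary natural isomorphism compatible with composition.

A \emph{Q-system} in a rigid C*-tensor category $\CC$ is an algebra $A$ with $\dim\Hom(\one, A) = 1$, whose unit is an isometry and whose product $\mu$ is such that $\mu\mu^{*}$ is scalar. We use the following standard Morita theory \cite{Mu, NY, GY, CHJP}. Let $(A_{e})_{e\in E}$ be Q-systems and set $A_{o} = \one$.
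\begin{itemize}
\item The unitary bimodules over these algebras form a $2$-category $\B$ on $\{o\}\sqcup E$ with $\B(o, o) = \CC$. There are simple $X_{e}\in\B(o, e)$ with $X_{e}\co{X}_{e}\simeq A_{e}$ as Q-systems. The object of $\CC$ underlying $Y\in\B(e, f)$ is $|Y| = X_{e}Y\co{X}_{f}$.
\item Conversely, any $2$-category $\F$ on $\{o\}\sqcup E$ with simple $1$-morphisms $X_{e}\in\F(o, e)$ is equivalent to the $2$-category of bimodules over the Q-systems $X_{e}\co{X}_{e}$. The equivalence is the identity on $\F(o, o)$ and preserves the $X_{e}$.
\end{itemize}

Consider the C*-$2$-category (with non-simple units) whose objects are nonempty finite sets and whose $1$-morphisms are matrices of finite-dimensional Hilbert spaces, composed by matrix multiplication. A functor $\rho$ from $\D$ to it is called a \emph{finite representation} of $\D$, and we write $\Omega_{e} = \rho(e)$. Two finite representations are \emph{equivalent} if they become isomorphic after identifying their sets $\Omega_{e}$ by bijections. The next lemma is the usual correspondence between module categories over Morita equivalent categories.

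\begin{lem}\label{lem:morita}
Let $\F$ be as above. Restriction is a bijection from equivalence classes of finite representations of $\F$ such that $\Omega_{o}$ is a point to isomorphism classes of unitary fiber functors on $\F(o, o)$.
\end{lem}

\begin{proof}
If $\varphi$ is a fiber functor, $\varphi(X_{e}\co{X}_{e})$ is a special C*-Frobenius algebra in Hilbert spaces, hence a finite-dimensional C*-algebra $\bigoplus_{p\in\Omega_{e}}B(H_{e, p})$. Bimodules over two such algebras have the form $\bigoplus_{p, q} H_{e, p}\ot K_{pq}\ot\co{H}_{f, q}$, and the relative tensor product is the product of the matrices $K$. Applying $\varphi$ to bimodules thus extends it to a finite representation of $\F$. Assume that $\varphi$ is the restriction of a finite representation $\pi$. The entries $H_{e, p}$ of $\pi(X_{e})$ are nonzero because $\one_{e}\subset\co{X}_{e}X_{e}$, and $\varphi(X_{e}Y\co{X}_{f}) = \bigoplus H_{e, p}\ot\pi(Y)_{pq}\ot\co{H}_{f, q}$. The construction therefore gives back $\pi$.
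\end{proof}

\subsection{Free products}

Let $(\A_{k})_{k}$ be $2$-categories whose sets of objects lie in a common set, and choose representatives of their simple $1$-morphisms other than units. A \emph{reduced word} is a composable string of these, possibly empty, in which neighbours come from different factors. Free products of $2$-categories are constructed by M.~Valvekens in \cite{Va}. We recall an argument for the form we need.

\begin{prop}\label{prop:freeproduct}
There is a $2$-category $\F$ on the union of the sets of objects, containing the $\A_{k}$, in which the reduced words are a complete list of pairwise non-isomorphic simple $1$-morphisms. Any family of functors on the $\A_{k}$ which agree on objects extends to $\F$, uniquely up to isomorphism.
\end{prop}

\begin{proof}
Take all composable strings as $1$-morphisms. Let the $2$-morphisms be generated by those of the $\A_{k}$, subject only to the relations which hold inside each $\A_{k}$. This linear $*$-$2$-category has the universal property, and every string is an orthogonal sum of reduced words.

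A $2$-morphism from a unit to a reduced word $W$ is a combination of planar diagrams, each connected component of which lies in a single factor. An innermost component is either closed, hence a scalar, or attached to consecutive letters of $W$. In the second case it is attached to exactly one letter, so it vanishes. Thus $\Hom(\one, W) = 0$ for nonempty $W$, and $\End(\one)$ is spanned by the identity. By Frobenius reciprocity, $\Hom(W, W')$ is zero for distinct reduced words and is spanned by the identity for $W = W'$.

It remains to see that these identities are nonzero, and by rigidity it suffices to treat the units. Let $\mathcal{M}_{i}$ be the semisimple category whose simple objects are the reduced words starting at $i$. If $i$ is an object of $\A_{k}$, then $\mathcal{M}_{i}\simeq\bigoplus_{j, W}\A_{k}(i, j)$, where $W$ runs over the reduced words starting at $j$ which do not begin with a letter of $\A_{k}$. So each $\A_{k}$ acts by left multiplication, and this gives a functor under which no unit vanishes. We conclude by adding direct sums and subobjects.
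\end{proof}

We will apply this to three Temperley--Lieb categories with parameter $\delta\geqslant 2$ (see \cite{Ba1, Ba2, BDV} and \cite[Sec 2.5]{NT}). The $2$-category $\mathcal{T}(\delta)$ has two objects. It is universal for a $1$-morphism $X$ between them, a conjugate $\co{X}$ and a solution $(R, \co{R})$ of the conjugate equations with $R^{*}R = \delta$ and $\co{R}^{*}\co{R} = \delta$. The category $\mathcal{U}(\delta)$ has the same definition with a single object, and $\mathcal{O}^{\pm}(\delta)$ is obtained by further imposing $\co{X} = X$ and $\co{R} = \pm R$. In each case the simple $1$-morphisms $\la s\ra$ are indexed by the composable strings $s$ in $X$ and $\co{X}$, and
\begin{equation}\label{eq:CG}
\la sg\ra\la g's'\ra = \la sgg's'\ra + \delta_{g', \co{g}}\,\la s\ra\la s'\ra \qquad (g, g'\in\{X, \co{X}\}).
\end{equation}
The fiber functors on the categories $\mathcal{O}^{\pm}(\delta)$ and $\mathcal{U}(\delta)$ give exactly the quantum groups $O_{F}^{+}$ and $U_{F}^{+}$. Here and below $F$ has size at least $2$, and $F\co{F} = \pm 1$ in the orthogonal case.

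\section{Structure of fusion sets}\label{sec:sets}

In this section $\CC$ is a strict $S$-category. We write $x$ for the object $u_{x}$ when $x$ is a letter. For a word $w = x_{1}\dots x_{n}$, we denote by $p_{w}\in\End(x_{1}\ot\dots\ot x_{n})$ the projection onto the unique copy of $u_{w}$. All the other constituents are shorter words.

\subsection{Letters}

Comparing the letters in the two expansions of $x\ot y\ot z$ shows that $\ast$ is associative. Give $\Z[S]$ the inner product making $S$ orthonormal. By Frobenius reciprocity, multiplication by $\co{x}$ on either side is adjoint to multiplication by $x$, and $\co{x\ast y} = \co{y}\ast\co{x}$. In particular,
\begin{equation}\label{eq:norm}
\|x\ast y\|^{2} = \la\co{x}\ast x, y\ast\co{y}\ra.
\end{equation}
Set $S_{0} = \{x\in S : \co{x}\ast x = 0\}$ and $S_{1} = S\setminus S_{0}$. By \eqref{eq:norm}, $S_{0}$ is stable under conjugation and every product with a factor in $S_{0}$ vanishes. By reciprocity, no product contains a letter of $S_{0}$. Our first statement answers a question of \cite[Rem 5.1.5]{Fr} for the fusion sets of tensor categories.

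\begin{prop}\label{prop:letters}
Any isomorphism of semirings $R^{+}(S)\to R^{+}(S')$ is induced by an isomorphism $S\to S'$.
\end{prop}

\begin{proof}
Words are the additively indecomposable elements, and the conjugate $\co{w}$ is the only word such that $w\ot\co{w}$ contains the unit. If $x$ is the first letter of $w$, then $x\ot\co{x}\leqslant w\ot\co{w}$. Conversely, if $w$ is nonempty and $w\ot\co{w}\leqslant x\ot\co{x}$ for a letter $x$, then $w\co{w} = x\co{x}$, so $w = x$. Hence letters are the nonempty words $w$ for which $w\ot\co{w}$ is minimal. Finally, $x\ast y$ is the part of $x\ot y$ supported on letters, and the letters generate the fusion ring.
\end{proof}

\subsection{Erasing a strand}

We want to show that $S_{1}$ has local units. For the fusion sets of \cite{Fr} this is elementary, but in general we have to use the morphisms of $\CC$. We start with a linear independence property.

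\begin{lem}\label{lem:independent}
Let $a, b, z$ be letters, $m\in\Hom(a\ot b, a)$ and $n\in\Hom(b\ot z, z)$. If $p_{az}(m\ot 1) = p_{az}(1\ot n)$, then $m = 0$ and $n = 0$.
\end{lem}

\begin{proof}
A nonzero morphism to a simple object is onto. So if the conclusion fails, both $m$ and $n$ are nonzero, and we may assume $nn^{*} = 1$. The partial trace of $n^{*}n$ over $z$ is the scalar $d(z)/d(b)$. Hence $f = (1\ot n)(p_{ab}\ot 1)$ satisfies $\Tr(f^{*}f) > 0$. On the other hand $p_{az}f = p_{az}(mp_{ab}\ot 1) = 0$. Thus $u_{ab}\ot z$ contains a word of length at most one, which forces $z = \co{b}$. Symmetrically $a = \co{b}$, so that $z = a$ and $d(b) = d(a)$.

Let $U = u_{a^{j}}\subset a^{\ot j}$ with $j\geqslant 1$. Let $m_{j} : U\ot b\to U$ be the compression of $1\ot m$ and let $P\in\End(U\ot a)$ be the projection onto $u_{a^{j+1}}$. Since $p_{a^{j+1}}$ is dominated by $p_{a^{j}}\ot 1$ and by $1\ot p_{aa}$, the hypothesis gives $P(m_{j}\ot 1) = P(1\ot n)$. Call this morphism $g$. Then $gg^{*} = P$, so $m_{j}m_{j}^{*} = 1$, and $g^{*}g$ is a projection dominated by both $m_{j}^{*}m_{j}\ot 1$ and $1\ot n^{*}n$. Therefore
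\begin{equation*}
d(u_{a^{j+1}}) = \Tr(g^{*}g)\leqslant\Tr\big((m_{j}^{*}m_{j}\ot 1)(1\ot n^{*}n)\big) = d(U)\frac{d(a)}{d(b)} = d(u_{a^{j}}).
\end{equation*}
These dimensions are thus bounded. This is absurd, since $u_{a^{j}}\ot\co{u}_{a^{j}}$ has at least $j$ constituents.
\end{proof}

Call \emph{vertex} a morphism from a product of two letters to a letter. A morphism from a product of three letters to a letter is \emph{disconnected} if it is a combination of morphisms $\cap\ot 1$ and $1\ot\cap$, where $\cap$ denotes a morphism from a product of two letters to $\one$. The space $\Hom(a\ot b, c\ot\co{y})$ is spanned by the morphisms factoring through a letter or through $\one$, together with the identity if $ab = c\co{y}$. Hence, modulo disconnected morphisms, $\Hom(a\ot b\ot y, c)$ is spanned by the \emph{left trees} $n(m\ot 1)$, where $m$ and $n$ are vertices. Symmetrically, it is spanned by the \emph{right trees} $m(1\ot n)$.

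Fix letters $y, z$ and $v\in\Hom(z, y\ot z)$. For a vertex $n : b\ot y\to k$, we define a scalar $\ep(n)$, equal to zero unless $k = b$, by
\begin{equation}\label{eq:epsilon}
p_{kz}(n\ot 1)(1\ot v) = \ep(n)p_{kz}.
\end{equation}
The next lemma says that a leg labelled $y$ can be erased consistently from trees.

\begin{lem}\label{lem:erase}
There are linear forms $\ep'$ on the spaces $\Hom(y\ot b, k)$, zero unless $k = b$, and linear maps
\begin{equation*}
\ep : \Hom(a\ot b\ot y, c)\to\Hom(a\ot b, c), \qquad \ep' : \Hom(a\ot y\ot b, c)\to\Hom(a\ot b, c)
\end{equation*}
which vanish on disconnected morphisms and satisfy
\begin{align*}
\ep(n(m\ot 1)) &= \ep(n)m, & \ep(m(1\ot n)) &= \ep(n)m, \\
\ep'(m(n\ot 1)) &= \ep(n)m, & \ep'(m(1\ot n)) &= \ep'(n)m.
\end{align*}
\end{lem}

\begin{proof}
The multiplicity of $u_{cz}$ in $a\ot b\ot z$ is $N_{ab}^{c} + \delta_{a, c}N_{bz}^{z}$. By Lemma \ref{lem:independent}, any morphism $a\ot b\ot z\to u_{cz}$ can therefore be written uniquely as $p_{cz}(m'\ot 1) + p_{cz}(1\ot n')$ with vertices $m'$ and $n'$, the second term being absent if $a\neq c$. For $f : a\ot b\ot y\to c$, let $\ep(f)$ be the vertex $m'$ associated to $p_{cz}(f\ot 1)(1\ot 1\ot v)$.

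For $f = \cap\ot 1$ this morphism vanishes because $p_{yz}v = 0$. For $f = 1\ot\cap$ it consists of the second term only. The formula for left trees follows at once from \eqref{eq:epsilon}. For a right tree $m(1\ot n)$, Equation \eqref{eq:epsilon} shows that $(n\ot 1)(1\ot v) - \ep(n)1$ is a sum of morphisms $g_{2}g_{1}$ factoring through an object $t$ which is a letter or $\one$. The morphism $p_{cz}(m\ot 1)(1\ot g_{2}) : a\ot t\to u_{cz}$ vanishes unless $at = cz$, in which case it is a multiple of $p_{cz}$. So $g_{2}g_{1}$ only contributes to the second term, and $\ep(m(1\ot n)) = \ep(n)m$.

For $f : a_{1}\ot\dots\ot a_{j}\to c$, let $f^{\natural} : \co{c}\ot a_{1}\ot\dots\ot a_{j-1}\to\co{a}_{j}$ be its rotation, defined using a fixed duality for each letter. Set $\ep'(n) = \ep(n^{\natural})$ for vertices, and define $\ep'$ on products of three letters by $\ep'(f)^{\natural} = \ep(f^{\natural})$. Rotation preserves disconnected morphisms, and we have $(m(n\ot 1))^{\natural} = m^{\natural}(1\ot n)$ and $(m(1\ot n))^{\natural} = n^{\natural}(m^{\natural}\ot 1)$. This gives the properties of $\ep'$.
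\end{proof}

\subsection{Units}

Let $E$ be the set of letters $e$ such that $e\ast e = e = \co{e}$.

\begin{lem}\label{lem:unit}
If $\ep$ is nonzero on $\Hom(x\ot y, x)$, then $x\ast y = x$ and $y\in E$.
\end{lem}

\begin{proof}
Pick $n_{0} : x\ot y\to x$ with $\ep(n_{0}) = 1$. The forms $\ep\circ\ep$ and $\ep\circ\ep'$ on $\Hom(x\ot y\ot y, x)$ agree on left trees, so they are equal. Evaluating them on $n_{0}(1\ot n)$ gives $\ep(n) = \ep'(n)$ for all $n : y\ot y\to y$. It follows that, for every letter $c$, the maps $\ep$ and $\ep'$ on $\Hom(x\ot y\ot y, c)$ agree on right trees, so they are equal. Evaluating them on $m(n_{0}\ot 1)$ gives $\ep(m)n_{0} = m$ for every vertex $m : x\ot y\to c$. Hence $x\ast y = x$.

The form $\ep\circ\ep$ is nonzero on $n_{0}(n_{0}\ot 1)$, hence on some right tree. Thus $\ep$ is nonzero on $\Hom(y\ot y, y)$, and $y\ast y = y$ by the first part. By reciprocity, $\co{y}\ast y$ and $y\ast\co{y}$ then both contain $y$ and $\co{y}$. Their inner product is $1$ by \eqref{eq:norm}, so $y = \co{y}$.
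\end{proof}

\begin{lem}\label{lem:nonzero}
For every $x\in S_{1}$, one can choose $y$, $z$ and $v$ so that $\ep$ is nonzero on $\Hom(x\ot y, x)$.
\end{lem}

\begin{proof}
The element $\co{x}\ast x$ is nonzero and self-conjugate. We can therefore choose a letter $z$ in it, with $z\neq\co{x}$ if $x\neq\co{x}$. Then $x\ast z\neq 0$. Let $\mathcal{I}\subset\End(x\ot z)$ be the span of the morphisms factoring through a letter. Let $\mathcal{J}$ be the span of all $(n\ot 1)(1\ot v)$ with $y\in S$, $v : z\to y\ot z$ and $n : x\ot y\to x$. Elements of $\mathcal{J}$ have trace zero because $\Hom(y, \one) = 0$. If the lemma fails, then $p_{xz}\mathcal{J} = 0$.

We claim that $\mathcal{I}\subset\mathcal{J} + \C 1$. If $z\neq\co{x}$, the right-hand side is the whole of $\End(x\ot z)\simeq\Hom(z\ot\co{z}, \co{x}\ot x)$. Otherwise $z = x = \co{x}$. Then $p_{xx}\mathcal{J} = 0$ means that $\mathcal{J}\subset\mathcal{I} + \C\,{\cap^{*}\cap}$, and rotating this inclusion by one strand gives the claim. Since $p_{xz}$ annihilates $\mathcal{I}$ and $\mathcal{J}$, we get $\mathcal{I}\subset\mathcal{J}$. But $\mathcal{I}$ contains a nonzero projection, whose trace is positive.
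\end{proof}

\begin{prop}\label{prop:units}
There are maps $l, r : S_{1}\to E$ such that $e\ast x = \delta_{e, l(x)}x$ and $x\ast e = \delta_{e, r(x)}x$ for $e\in E$ and $x\in S_{1}$. Moreover, for $x, y\in S_{1}$, we have $x\ast y = 0$ unless $r(x) = l(y)$, and $N_{xy}^{e} = \delta_{y, \co{x}}\delta_{e, l(x)}$.
\end{prop}

\begin{proof}
Multiplication by $e\in E$ on either side is a symmetric idempotent matrix $M$ with entries in $\N$. From $M_{aa} = \sum_{b}M_{ab}^{2}$, it is diagonal with entries $0$ or $1$. In particular $e\ast f = \delta_{e, f}e$ for $e, f\in E$. By the last two lemmas, each $x\in S_{1}$ has a right unit $r(x)\in E$, and $x\ast e = x\ast r(x)\ast e = 0$ for $e\neq r(x)$. Set $l(x) = r(\co{x})$. The remaining statements follow from associativity and reciprocity.
\end{proof}

\section{Classification of tensor categories}\label{sec:categories}

We keep the $S$-category $\CC$ and extract from it the following structure.

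\begin{subsection}{The canonical Q-systems}

\begin{de}
A \emph{categorification} of $S_{1}$ is a $2$-category $\D$ on $E$ whose simple $1$-morphisms are labelled $Y_{x}\in\D(l(x), r(x))$ for $x\in S_{1}$, with $Y_{e} = \one_{e}$ and $Y_{x}Y_{y}\simeq\bigoplus_{z}N_{xy}^{z}Y_{z}$ whenever $r(x) = l(y)$.
\end{de}

The objects of our categorification will be Q-systems.

\begin{prop}\label{prop:qsystem}
For $e\in E$, the object $A_{e} = \one\oplus u_{e}$ has a structure of Q-system, unique up to unitary isomorphism.
\end{prop}

\begin{proof}
Fix coisometries $m : e\ot e\to e$ and $c : e\ot e\to\one$, and set
\begin{equation*}
\alpha = m(m\ot 1) - m(1\ot m), \qquad \theta = c(1\ot m) - c(m\ot 1).
\end{equation*}
Modulo disconnected morphisms, $m(m\ot 1)$ is a multiple of $m(1\ot m)$. By Lemmas \ref{lem:unit} and \ref{lem:nonzero} applied to $x = e$, we can choose $y = e$ and $v$ with $\ep(m)\neq 0$. Applying $\ep$ shows that the multiple is $1$. Hence $\alpha = \beta(1\ot c) - \gamma(c\ot 1)$ for some scalars $\beta$ and $\gamma$. Moreover $\alpha\neq 0$, because $mc^{*} = 0$ while $(1\ot m)(c^{*}\ot 1)$ is a nonzero multiple of $m^{*}$.

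The associator of any product satisfies
\begin{equation*}
\alpha(m\ot 1\ot 1) - \alpha(1\ot m\ot 1) + \alpha(1\ot 1\ot m) = m(\alpha\ot 1) + m(1\ot\alpha).
\end{equation*}
Here this reduces to $\gamma(\theta\ot 1) + \beta(1\ot\theta) = (\beta - \gamma)\,m(1\ot c\ot 1)$. Composing with $1\ot c^{*}\ot 1$ and using $\Hom(e, \one) = 0$, we get $\beta = \gamma$, so $\beta\neq 0$. Composing with $c^{*}\ot 1\ot 1$ then gives $\theta = 0$.

A product $\mu$ on $A_{e}$ with the inclusion of $\one$ as unit is determined by its restriction $\lambda c\oplus tm$ to $e\ot e$. By the above, it is associative if and only if $\lambda = \beta t^{2}$. We have $\mu\mu^{*} = (1 + |\lambda|^{2})\oplus(2 + |t|^{2})$, so we get a Q-system exactly when $|\beta|^{2}|t|^{4} = 1 + |t|^{2}$. This equation has a unique positive solution $|t|$, and the phase of $t$ is absorbed by a unitary of $u_{e}$.
\end{proof}

\end{subsection}

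\subsection{Short bimodules}

Let $\B$ be the $2$-category of bimodules over these Q-systems. We compute with isomorphism classes and omit the tensor signs. Since $\dim\End(\co{X}_{e}X_{e}) = \dim\End(A_{e}) = 2$, we have $\co{X}_{e}X_{e} = \one_{e} + Z_{e}$ with $Z_{e}$ simple and nontrivial. Expanding $X_{e}\co{X}_{e}X_{e}$ in two ways gives
\begin{equation}\label{eq:Z}
X_{e}Z_{e} = u_{e}X_{e}.
\end{equation}
The dimension of an object dominates the norm of its fusion matrix. On the words $e^{j}$, $j\geqslant 1$, the matrix of $u_{e}$ is tridiagonal with entries $(1, 1, 1)$, so $d(Z_{e}) = d(u_{e})\geqslant 3$. Similarly, the action of $u_{x}u_{\co{x}}$ on the words $(x\co{x})^{j}$ gives $d(u_{x})\geqslant 2$ for $x\in S_{0}$.

A bimodule $Y\in\B(e, f)$ is called \emph{short} if $|Y|$ contains only words of length at most one. We set $Y_{e} = \one_{e}$ for $e\in E$.

\begin{lem}\label{lem:short}
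Let $x\in S_{1}\setminus E$, $e = l(x)$ and $f = r(x)$. There is a simple $Y_{x}\in\B(e, f)$ with $|Y_{x}| = u_{x}$. It is the only short simple $Y\in\B(e, f)$ with $u_{x}\subset|Y|$. Likewise, $Y_{e}$ is the only short simple $Y\in\B(e, e)$ with $\one\subset|Y|$.
\end{lem}

\begin{proof}
We have $A_{e}u_{x} = 2u_{x} + u_{ex}$ and $u_{x}A_{f} = 2u_{x} + u_{xf}$. By reciprocity, $\co{X}_{e}u_{x} = M + M'$ with $M, M'$ simple and distinct, and both $X_{e}M$ and $X_{e}M'$ contain $u_{x}$. We may thus assume $X_{e}M = u_{x}$ and $X_{e}M' = u_{x} + u_{ex}$.

The space $\Hom(M + M', Mu_{f})\simeq\Hom(u_{x}, u_{x}u_{f})$ is one-dimensional. Moreover $M'\not\subset Mu_{f}$, since $u_{ex}$ does not occur in $X_{e}Mu_{f} = u_{x} + u_{xf}$. So $M$ occurs once in $Mu_{f}$, and $\dim\End(MX_{f}) = \dim\Hom(M, MA_{f}) = 2$. Write $MX_{f} = Y + Y'$. Then $|Y| + |Y'| = 2u_{x} + u_{xf}$, and both terms contain $X_{e}M = u_{x}$. One of them is therefore equal to $u_{x}$, which gives $Y_{x}$.

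If $Y$ is simple and $u_{x}\subset|Y|$, then $Y$ is contained in
\begin{equation*}
\co{X}_{e}u_{x}X_{f} = Y_{x} + Z_{e}Y_{x} + Y_{x}Z_{f} + Z_{e}Y_{x}Z_{f}.
\end{equation*}
These four summands are simple, because $u_{x}$ has multiplicity four in $A_{e}u_{x}A_{f}$. By \eqref{eq:Z}, their underlying objects are $u_{x}$, $u_{e}u_{x}$, $u_{x}u_{f}$ and $u_{e}u_{x}u_{f}$, so only the first is short. Finally, $\one\subset|Y|$ implies $Y\subset\one_{e} + Z_{e}$, and $|Z_{e}| = u_{e}A_{e}$ contains $u_{ee}$.
\end{proof}

\begin{prop}\label{prop:core}
The direct sums of the bimodules $Y_{x}$, $x\in S_{1}$, form a categorification $\D(\CC)$ of $S_{1}$.
\end{prop}

\begin{proof}
By uniqueness, $\co{Y}_{x} = Y_{\co{x}}$. We have to compute $Y_{x}Y_{y}$ for $x, y\notin E$ with $r(x) = l(y) = f$. Set $Z = Z_{f}$. The unit has multiplicity $5$ in $A_{f}^{3}$, hence also in $(\one_{f} + Z)^{3}$, so $Z\subset Z^{2}$. Thus $Z^{2} = \one_{f} + Z + Z'$, with $Z'\neq 0$ because $d(Z)\geqslant 3$. By \eqref{eq:Z}, $\co{X}_{f}u_{f}X_{f} = Z + Z^{2}$, so that
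\begin{equation*}
u_{x}u_{y} = |Y_{x}Y_{y}| + |Y_{x}ZY_{y}|, \qquad u_{x}u_{f}u_{y} = u_{x}u_{y} + |Y_{x}ZY_{y}| + |Y_{x}Z'Y_{y}|.
\end{equation*}
The fusion rules give $u_{x}u_{f}u_{y} = u_{x}u_{y} + u_{xy} + u_{xfy}$. Hence $|Y_{x}ZY_{y}|$ is either $u_{xy}$ or $u_{xfy}$. Being contained in $u_{x}u_{y}$, it is $u_{xy}$. By Proposition \ref{prop:units},
\begin{equation*}
|Y_{x}Y_{y}| = \sum_{z}N_{xy}^{z}u_{z} + \delta_{y, \co{x}}\one = \sum_{z}N_{xy}^{z}|Y_{z}|.
\end{equation*}
In particular $Y_{x}Y_{y}$ is short. By Lemma \ref{lem:short}, each copy of $u_{z}$ with $z\notin E$ comes from a summand $Y_{z}$, and a copy of $\one$ comes from a summand $Y_{l(x)}$. These summands exhaust the underlying object.
\end{proof}

\subsection{Reconstruction}

Conversely, let $S = S_{0}\sqcup S_{1}$ have the structure found in Section \ref{sec:sets}, and let $\D$ be a categorification of $S_{1}$. Choose numbers $\delta_{x} = \delta_{\co{x}}\geqslant 2$ for $x\in E\cup S_{0}$, and a sign $\sigma_{x}$ for each self-conjugate $x\in S_{0}$. Let $\F$ be the free product, on the set of objects $\{o\}\sqcup E$, of
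\begin{itemize}
\item the $2$-category $\D$;
\item for each $e\in E$, a copy of $\mathcal{T}(\delta_{e})$ with generator $X_{e}\in\F(o, e)$;
\item for each subset $\{x, \co{x}\}$ of $S_{0}$, a copy at $o$ of $\mathcal{O}^{\sigma_{x}}(\delta_{x})$ if $x = \co{x}$ and of $\mathcal{U}(\delta_{x})$ otherwise, with generators $V_{x}$ and $V_{\co{x}} = \co{V}_{x}$.
\end{itemize}
We set $\W(\D, \delta, \sigma) = \F(o, o)$.

\begin{lem}\label{lem:model}
The category $\W(\D, \delta, \sigma)$ is an $S$-category.
\end{lem}

\begin{proof}
By Proposition \ref{prop:freeproduct}, the simple $1$-morphisms $\la s\ra$ of $\F$ are indexed by the composable strings $s$ in the symbols $X_{e}$, $\co{X}_{e}$, $V_{x}$ and $Y_{x}$ ($x\notin E$) without two consecutive $Y$'s. Equation \eqref{eq:CG} holds whenever neither $g$ nor $g'$ is a $Y$. Set $s(x) = V_{x}$ for $x\in S_{0}$ and $s(x) = X_{l(x)}Y_{x}\co{X}_{r(x)}$ for $x\in S_{1}$, omitting $Y_{x}$ if $x\in E$. Extend $s$ to words by concatenation. Cutting a string at each passage through $o$, we see that the objects $v_{w} = \la s(w)\ra$ list the simple objects of $\F(o, o)$ without repetition.

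Unless $a, b\in S_{1}$ and $r(a) = l(b)$, the rule \eqref{eq:fusion} for $v_{wa}v_{bw'}$ is exactly \eqref{eq:CG}. In the remaining case, \eqref{eq:CG} gives
\begin{equation*}
v_{wa}v_{bw'} = v_{wabw'} + \sum_{k}N_{ab}^{k}\,\la s(w)X_{l(a)}\ra\,Y_{k}\,\la\co{X}_{r(b)}s(w')\ra.
\end{equation*}
The product indexed by $k$ is $v_{wkw'}$ if $k\notin E$, and $v_{wkw'} + v_{w}v_{w'}$ if $k\in E$. Since $\sum_{k\in E}N_{ab}^{k} = \delta_{a, \co{b}}$, we obtain \eqref{eq:fusion}.
\end{proof}

\begin{thm}\label{thm:categories}
Let $S$ be a generalized fusion set. Every $S$-category is equivalent to some $\W(\D, \delta, \sigma)$ by a unitary monoidal equivalence preserving the labels. The parameters $\delta$ and $\sigma$ are unique, and $\D$ is unique up to an equivalence preserving the labels.
\end{thm}

\begin{proof}
Given $\CC$, take $\D = \D(\CC)$, $\delta_{e} = d(X_{e}) = (1 + d(u_{e}))^{1/2}$ and $\delta_{x} = d(u_{x})$ for $x\in S_{0}$. We have seen that these numbers are at least $2$. Let $\sigma_{x}$ be the Frobenius--Schur indicator of $u_{x}$. The inclusion $\D\subset\B$ and standard solutions of the conjugate equations for the $X_{e}$ and the $u_{x}$, $x\in S_{0}$, define functors from the free factors of $\F$ to $\B$. They extend to $\F$, and by restriction we get a unitary tensor functor $\W(\D, \delta, \sigma)\to\CC$ sending $v_{x}$ to $u_{x}$ for every letter $x$. Since letters generate the fusion ring, it sends $v_{w}$ to $u_{w}$ for every word $w$. It is therefore an equivalence.

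The parameters just defined are invariants of $\CC$, by the uniqueness statements in Proposition \ref{prop:qsystem} and Lemma \ref{lem:short}. Let us compute them for $\CC = \W(\D, \delta, \sigma)$. The Q-system $X_{e}\co{X}_{e} = \one\oplus v_{e}$ must be $A_{e}$, so $\B$ is equivalent to $\F$. By Lemma \ref{lem:short}, this equivalence identifies $\D(\CC)$ with $\D$. We clearly recover $\delta$ and $\sigma$ as well.
\end{proof}

By Proposition \ref{prop:letters}, forgetting the labels amounts to dividing by the automorphisms of $S$.

\section{Classification of quantum groups}\label{sec:groups}

\subsection{Free product decomposition}

\begin{de}
A \emph{weight} on a nonempty finite set $\Omega$ is a family $(Q_{p})_{p\in\Omega}$ of positive invertible operators on nonzero finite-dimensional Hilbert spaces $H_{p}$, each taken up to unitary conjugacy, such that for some $\delta = \delta(Q)\geqslant 2$,
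\begin{equation*}
\Tr(Q_{p}^{-1}) = \delta \text{ for all } p\in\Omega \quad\text{and}\quad \sum_{p\in\Omega}\Tr(Q_{p}) = \delta.
\end{equation*}
\end{de}

Equivalently, $\psi = \delta^{-1}\sum_{p}\Tr(Q_{p}\,\cdot\,)$ is a $\delta$-form on $B = \bigoplus_{p}B(H_{p})$ and $\dim B\geqslant 4$.

Weights with parameter $\delta$ classify, up to isomorphism, the finite representations of $\mathcal{T}(\delta)$ sending the two objects to a point and to $\Omega$. Indeed, $X$ is sent to a row $(H_{p})_{p}$, and a solution of the conjugate equations consists of a solution for each $H_{p}$. Up to unitaries it is therefore given, in orthonormal bases $(\xi_{p, k})_{k}$, by
\begin{equation}\label{eq:R}
\co{R} = \sum_{p, k}Q_{p}^{1/2}\xi_{p, k}\ot\co{\xi}_{p, k}, \qquad R_{p} = \sum_{k}\co{\xi}_{p, k}\ot Q_{p}^{-1/2}\xi_{p, k},
\end{equation}
for positive invertible operators $Q_{p}$ which are unique up to unitary conjugacy. The two norm conditions are those of the definition.

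\begin{de}
A \emph{triple} $(\D, \rho, Q)$ consists of a $2$-category $\D$ on a nonempty set $E$ with all $\D(e, f)$ nonzero, a finite representation $\rho$ of $\D$, and a weight $Q_{e}$ on $\Omega_{e}$ for each $e\in E$. Two triples are \emph{equivalent} if there are an equivalence $\Phi : \D\to\D'$ and bijections $\Omega_{e}\to\Omega'_{\Phi(e)}$ under which $\rho\simeq\rho'\Phi$ and $Q_{e} = Q'_{\Phi(e)}$.
\end{de}

Given a triple, form $\F$ with $S_{0} = \emptyset$ and $\delta_{e} = \delta(Q_{e})$. By Proposition \ref{prop:freeproduct}, $\rho$ and the weights define a finite representation of $\F$, hence a unitary fiber functor on $\W(\D, \delta)$. We denote by $\G(\D, \rho, Q)$ the compact quantum group given by Tannaka--Krein duality. We can now state our main result.

\begin{thm}\label{thm:main}
A compact quantum group has fusion semiring $R^{+}(S)$ for some generalized fusion set $S$ if and only if it is a free product of quantum groups of the form $O_{F}^{+}$, $U_{F}^{+}$ and $\G(\D, \rho, Q)$. The factors are unique up to order and isomorphism. Moreover, $\G(\D, \rho, Q)\simeq\G(\D', \rho', Q')$ if and only if the two triples are equivalent.
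\end{thm}

\begin{proof}
By \cite[Thm 3.10]{Wa1}, the irreducible representations of a free product are the alternating tensor products of nontrivial irreducible representations of the factors. Hence free products correspond to disjoint unions of fusion sets, and the condition is sufficient by Lemma \ref{lem:model}.

Let $\G$ have fusion semiring $R^{+}(S)$. Split $S$ into the subsets $\{x, \co{x}\}$ of $S_{0}$ and the connected components of $S_{1}$, seen as a graph with vertex set $E$. Each part generates a Hopf $*$-subalgebra. By \eqref{eq:fusion}, the canonical map from the free product of these subalgebras is bijective on irreducible representations, so it is an isomorphism. By Proposition \ref{prop:letters}, the subalgebras are intrinsic, which gives the uniqueness of the factors. By Theorem \ref{thm:categories}, a subset $\{x, \co{x}\}$ of $S_{0}$ yields $O_{F}^{+}$ or $U_{F}^{+}$.

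We may now assume that $S = S_{1}$ is connected. By Theorem \ref{thm:categories}, $\G$ comes from a fiber functor on some $\W(\D, \delta)$. By Lemma \ref{lem:morita}, this functor extends to a finite representation of $\F$. The latter is determined by its restrictions to the free factors, which are a finite representation $\rho$ of $\D$ and weights $Q_{e}$. Thus $\G\simeq\G(\D, \rho, Q)$.

Equivalent triples give isomorphic quantum groups by construction. Conversely, an isomorphism of quantum groups gives an equivalence $\W(\D, \delta)\to\W(\D', \delta')$ intertwining the fiber functors. It preserves letters by Proposition \ref{prop:letters}, and the Q-systems $A_{e}$ by Proposition \ref{prop:qsystem}. So it extends to an equivalence $\F\to\F'$ matching the generators $X_{e}$, and this equivalence maps $\D$ onto $\D'$ by Lemma \ref{lem:short}. By Lemma \ref{lem:morita}, it intertwines the two finite representations up to equivalence. Standard solutions of the conjugate equations are unique up to a unitary, so restricting to the free factors gives an equivalence of triples.
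\end{proof}

The isomorphism classes of $O_{F}^{+}$ and $U_{F}^{+}$ are known \cite{Wa2, BDV}, so the classification is complete.

\begin{rem}
For $N\geqslant 4$, the fusion semiring of $\mathbb{H}\wr_{\ast}S_{N}^{+}$ is $R^{+}(S)$ with $S = \mathrm{Irr}(\mathbb{H})$ \cite{LT, FP}. Its $R^{+}$-deformations are therefore the $\G(\D, \rho, Q)$ where $\D$ is a tensor category with the fusion rules of $\mathbb{H}$. The category $\D$ need not have a fiber functor. For instance, every unitary fusion category occurs in a triple, since it acts on itself.
\end{rem}

\subsection{Free quantum groups}

For the fusion sets of \cite{Fr}, the parameters become elementary.

\begin{de}
A \emph{free datum} $\Theta = (\Gamma, \Omega, \kappa, (Q_{i})_{i\in I})$ is given by
\begin{itemize}
\item a discrete group $\Gamma$ acting on a nonempty finite set $\Omega$;
\item a class $\kappa\in H^{2}(\Gamma, \T^{\Omega}/\T)$, where $\T$ is embedded as the constant functions;
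\item a nonempty family $(Q_{i})_{i\in I}$ of weights on $\Omega$.
\end{itemize}
Two data are \emph{equivalent} if they differ by an isomorphism of $(\Gamma, \Omega, \kappa)$, a bijection of the index sets and the replacement of each $Q_{i}$ by its translate under some $g_{i}\in\Gamma$. We denote by $\omega(\Theta)\in H^{3}(\Gamma, \T)$ the image of $\kappa$ under the connecting map.
\end{de}

\begin{thm}\label{thm:free}
To each free datum $\Theta$ is associated a quantum group $\G(\Theta)$ whose fusion set is the groupoid $I\times\Gamma\times I$, in such a way that the following hold.
\begin{enumerate}
\item The free quantum groups are exactly the free products of quantum groups $O_{F}^{+}$, $U_{F}^{+}$ and $\G(\Theta)$. Two of them are isomorphic (resp.\ monoidally equivalent) if and only if their factors are, up to order.
\item $\G(\Theta)\simeq\G(\Theta')$ if and only if $\Theta$ and $\Theta'$ are equivalent.
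\item $\G(\Theta)$ and $\G(\Theta')$ are monoidally equivalent if and only if there are an isomorphism $\Gamma\to\Gamma'$ matching $\omega(\Theta)$ with $\omega(\Theta')$ and a bijection $I\to I'$ matching the numbers $\delta(Q_{i})$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $(\D, \rho, Q)$ be a triple with fusion set $S$. If products of letters are letters or zero, then all the $Y_{x}$ are invertible and $S$ is a connected groupoid. Each $\rho(Y_{x})$ is then a permutation matrix with one-dimensional entries, so $S$ acts on the sets $\Omega_{e}$. Choose unit vectors in these entries and unitaries $m_{x, y} : Y_{x}Y_{y}\to Y_{x\ast y}$. Then $\rho(m_{x, y})$ becomes a function $c(x, y) : \Omega_{l(x)}\to\T$. The coherence axiom for $\rho$ says that the coboundary $\partial c$ is the scalar $3$-cocycle describing the associator of $\D$. Conversely, any action and any $c$ with scalar coboundary define a pair $(\D, \rho)$. Changing the $m_{x, y}$ multiplies $c$ by an arbitrary scalar cochain, and changing the unit vectors multiplies it by an arbitrary coboundary. Hence labelled pairs $(\D, \rho)$ are classified by an action of $S$ and a class in $H^{2}(S, (\T^{\Omega_{e}}/\T)_{e})$, while $\D$ alone is classified by the image of this class in $H^{3}(S, \T)$.

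Choose a base object, with isotropy group $\Gamma$, and an arrow from it to each object. This identifies $S$ with $I\times\Gamma\times I$, where $I = E$, and each $\Omega_{e}$ with one $\Gamma$-set $\Omega$. Restriction to $\Gamma$ is an isomorphism in cohomology, so we obtain a free datum $\Theta$, and every free datum arises in this way. We set $\G(\Theta) = \G(\D, \rho, Q)$.

Any isomorphism between such groupoids is composed of a group isomorphism, a bijection of the index sets and a map $(i, g, j)\mapsto(i, g_{i}gg_{j}^{-1}, j)$. The last map, together with the bijections $g_{i} : \Omega\to\Omega$, translates the weights. It acts trivially in cohomology, being naturally isomorphic to the identity functor. So equivalence of triples is equivalence of data. The statements now follow from Theorem \ref{thm:main}, Theorem \ref{thm:categories} and Proposition \ref{prop:letters}.
\end{proof}

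Let us give generators and relations. Lift $\kappa$ to a normalized cochain $c : \Gamma\times\Gamma\to\T^{\Omega}$. For $x = (i, g, j)$, consider the Hilbert space
\begin{equation*}
M_{x} = \bigoplus_{p\in\Omega}B(H_{j, g^{-1}p}, H_{i, p}), \qquad \|\xi\|^{2} = \sum_{p\in\Omega}\Tr(Q_{j, g^{-1}p}\,\xi_{p}^{*}\xi_{p}).
\end{equation*}
For $y = (j, h, k)$, define a product $M_{x}\ot M_{y}\to M_{x\ast y}$ by $(\xi\eta)_{p} = c(g, h)(p)\,\xi_{p}\eta_{g^{-1}p}$. These products are associative up to the scalars $\partial c$, and each $M_{(i, 1, i)}$ is a unital algebra.

\begin{prop}\label{prop:presentation}
The Hopf $*$-algebra of $\G(\Theta)$ is the universal one generated by the coefficients of unitary representations on the spaces $M_{x}$ for which the products and the units $\C\to M_{(i, 1, i)}$ are intertwiners.
\end{prop}

\begin{proof}
Write $\W = \W(\D, \delta)$ and identify $H\ot\co{K}$ with the Hilbert--Schmidt operators. The map $\xi\mapsto\xi Q_{j}^{1/2}$ is a unitary from $M_{x}$ onto the image of $|Y_{x}| = X_{i}Y_{x}\co{X}_{j}$ under the fiber functor. By \eqref{eq:R}, the units are the images of the morphisms $\co{R}$, and the products are the images of the morphisms obtained by applying $R^{*}$ and then $m_{x, y}$. By Tannaka--Krein duality, it suffices to show that the C*-tensor subcategory $\W'$ generated by these morphisms, completed under sums and subobjects, is full.

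Composing products with adjoints of units gives dualities between $|Y_{x}|$ and $|Y_{\co{x}}|$, so $\W'$ is rigid. In $\W'$ the $A_{i}$ are Q-systems, the $|Y_{x}|$ are bimodules, and the normalized products induce unitaries $|Y_{x}|\ot_{A_{j}}|Y_{y}|\to|Y_{x\ast y}|$ with associator $\partial c$. Indeed, these statements are equations between morphisms of $\W'$, and they hold in $\W$. As in the proof of Theorem \ref{thm:categories}, we get a unitary tensor functor $\W\to\W'$ preserving the objects $|Y_{x}|$. Its composition with the inclusion $\W'\to\W$ fixes the letters, so it is an equivalence. Hence the inclusion is full.
\end{proof}

If $I$ is a point and both the action and $\kappa$ are trivial, this is the definition of $\widehat{\Gamma}\wr_{\ast}\Aut(B, \psi)$ in \cite{Pi}. We can also decide which of the categories of Theorem \ref{thm:categories} come from free quantum groups.

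\begin{cor}\label{cor:existence}
Let $\omega\in H^{3}(\Gamma, \T)$ and let $\delta_{i}\geqslant 2$ for $i\in I$. The corresponding category has a unitary fiber functor if and only if there is a nonempty finite $\Gamma$-set $\Omega$ such that $\omega$ is trivial on all stabilizers and $\delta_{i}^{2}\in\{|\Omega|\}\cup[|\Omega| + 3, \infty)$ for all $i$.
\end{cor}

\begin{proof}
The image of the connecting map is the kernel of $H^{3}(\Gamma, \T)\to H^{3}(\Gamma, \T^{\Omega})$. By Shapiro's lemma, it consists of the classes which are trivial on all stabilizers. For a weight we have $\delta^{2} = \sum_{p}\Tr(Q_{p})\Tr(Q_{p}^{-1})$. Each term equals $1$ if $\dim H_{p} = 1$, and otherwise ranges over $[4, \infty)$ as $H_{p}$ and $Q_{p}$ vary. Conversely, operators for which this sum is $\delta^{2}$ become a weight after rescaling each of them.
\end{proof}

\subsection{The two conjectures}

According to \cite[Conj 6.1.7]{Fr}, every free quantum group should be a faithful generalized noncrossing partition quantum group. This means that its representation category should be the completion of the linear category $\mathfrak{C}(\mathcal{P}, \theta)$ spanned by a category $\mathcal{P}$ of coloured noncrossing partitions, with loops of value $\theta$. The first item of \cite[Conj 6.1.9]{Fr} predicts that an $R^{+}$-deformation of $\widehat{\Gamma}\wr_{\ast}S_{N}^{+}$ is monoidally equivalent to some $\widehat{\Gamma}\wr_{\ast}SO_{q}(3)$ and isomorphic to some $\widehat{\Gamma}\wr_{\ast}\Aut(B, \psi)$.

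\begin{cor}\label{cor:counterexample}
Let $N\geqslant 6$ be a multiple of $3$. There is a compact quantum group with the same fusion rules and dimensions as $H_{N}^{3+} = \widehat{\Z}_{3}\wr_{\ast}S_{N}^{+}$ which is not a faithful generalized partition quantum group and is not monoidally equivalent to any $\widehat{\Z}_{3}\wr_{\ast}SO_{q}(3)$. Hence both conjectures are false.
\end{cor}

\begin{proof}
Let $\Z_{3}$ act freely on a set $\Omega$ with $N$ points, and take the single weight given by $H_{p} = \C$ and $Q_{p} = N^{-1/2}$. Since the stabilizers are trivial, we can choose $\kappa$ so that $\omega = \omega(\Theta)$ generates $H^{3}(\Z_{3}, \T)\simeq\Z_{3}$. All the spaces $M_{x}$ have dimension $N$, so $\G(\Theta)$ has the fusion rules and the dimensions of $H_{N}^{3+}$. Free wreath products have trivial class, so Theorem \ref{thm:free} excludes a monoidal equivalence.

Assume that the representation category is the completion of some $\mathfrak{C}(\mathcal{P}, \theta)$. Then $\theta$ is real, being the squared norm of a pair partition. Conjugating the coefficients of linear combinations of partitions therefore gives an equivalence between this category and its complex conjugate, whose class is $\omega^{-1}$. By Theorem \ref{thm:categories} and Proposition \ref{prop:letters}, some automorphism of $\Z_{3}$ sends $\omega$ to $\omega^{-1}$. However, $H^{3}(\Z_{3}, \T)\simeq H^{4}(\Z_{3}, \Z)$ is generated by the square of a class of degree two, so automorphisms act trivially on it. This is a contradiction.
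\end{proof}

The same argument rules out categories of partitions with several real loop parameters. The isomorphism statement fails for a simpler reason, and we can say exactly when it holds.

\begin{cor}
Let $\Gamma$ be a discrete group and $N\geqslant 4$. Every $R^{+}$-deformation of $\widehat{\Gamma}\wr_{\ast}S_{N}^{+}$ is isomorphic to $\widehat{\Gamma}\wr_{\ast}\Aut(B, \psi)$, for some $\delta$-form $\psi$ on an algebra of dimension at least $4$, if and only if $\Gamma$ has no proper subgroup of finite index and $H^{2}(\Gamma, \T)$ is trivial.
\end{cor}

\begin{proof}
By Theorem \ref{thm:free}, the first condition means that the action and $\kappa$ are trivial in every free datum with group $\Gamma$ and one weight. Every nonempty finite set carries a weight, and for the trivial action we have $H^{2}(\Gamma, \T^{\Omega}/\T)\simeq H^{2}(\Gamma, \T)^{|\Omega| - 1}$.
\end{proof}

\begin{rem}
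The other two items of \cite[Conj 6.1.9]{Fr} fail as well. The third contains the first as the case $n = 0$. The second concerns $\widetilde{H}_{N}^{+}$, for which $\Gamma$ is trivial and $|I| = 2$. Its $R^{+}$-deformations are thus classified by unordered pairs of weights on a common finite set, and the two parameters $\delta(Q_{i})$ may differ. In the free complexifications proposed there, the two elements of $E$ are conjugate by a one-dimensional representation of a larger quantum group, so the two parameters are equal.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Ba1} T. Banica, \emph{Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$}, C. R. Acad. Sci. Paris \textbf{322} (1996).

\bibitem{Ba2} T. Banica, \emph{Le groupe quantique compact libre $U(n)$}, Comm. Math. Phys. \textbf{190} (1997).

\bibitem{BV} T. Banica and R. Vergnioux, \emph{Fusion rules for quantum reflection groups}, J. Noncommut. Geom. \textbf{3} (2009).

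\bibitem{BDV} J. Bichon, A. De Rijdt and S. Vaes, \emph{Ergodic coactions with large multiplicity and monoidal equivalence of quantum groups}, Comm. Math. Phys. \textbf{262} (2006).

\bibitem{CHJP} Q. Chen, R. Hern\'andez Palomares, C. Jones and D. Penneys, \emph{Q-system completion for C* 2-categories}, arXiv:2105.12010.

\bibitem{DY} K. De Commer and M. Yamashita, \emph{Tannaka--Kre\u{\i}n duality for compact quantum homogeneous spaces II}, J. Reine Angew. Math. \textbf{708} (2015).

\bibitem{DV} A. De Rijdt and N. Vander Vennet, \emph{Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries}, arXiv:math/0611175.

\bibitem{FP} P. Fima and L. Pittau, \emph{The free wreath product of a compact quantum group by a quantum automorphism group}, arXiv:1507.06107.

\bibitem{FT} P. Fima and A. Troupel, \emph{Generalized free wreath products and their operator algebras}, arXiv:2504.00596.

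\bibitem{Fr} A. Freslon, \emph{On the partition approach to Schur-Weyl duality and free quantum groups}, with an appendix by A. Chirvasitu, arXiv preprint (2014).

\bibitem{GY} L. Giorgetti and W. Yuan, \emph{Realization of rigid C*-bicategories as bimodules over type II$_1$ von Neumann algebras}, arXiv:2010.01072.

\bibitem{LT} F. Lemeux and P. Tarrago, \emph{Free wreath product quantum groups: the monoidal category, approximation properties and free probability}, arXiv:1411.4124.

\bibitem{Mr} C. Mrozinski, \emph{Quantum automorphism groups and $SO(3)$-deformations}, J. Pure Appl. Algebra \textbf{219} (2015).

\bibitem{Mu} M. M\"uger, \emph{From subfactors to categories and topology I}, J. Pure Appl. Algebra \textbf{180} (2003).

\bibitem{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es 20, Soc. Math. France, 2013.

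\bibitem{NY} S. Neshveyev and M. Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. \textbf{23} (2018).

\bibitem{Pi} L. Pittau, \emph{The free wreath product of a discrete group by a quantum automorphism group}, Proc. Amer. Math. Soc. \textbf{144} (2016).

\bibitem{TW} P. Tarrago and J. Wahl, \emph{Free wreath product quantum groups and standard invariants of subfactors}, arXiv:1609.01931.

\bibitem{Va} M. Valvekens, \emph{Some remarks on free products of rigid C*-2-categories}, arXiv:2008.12994.

\bibitem{Wa1} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995).

\bibitem{Wa2} S. Wang, \emph{Structure and isomorphism classification of compact quantum groups $A_u(Q)$ and $B_u(Q)$}, J. Operator Theory \textbf{48} (2002).

\end{thebibliography}

\end{document}
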